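# Model-independent bounds on hadronic mass cut effects in $\bar B\to X_s\ell^+\ell^-$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inclusive $\bar B\to X_s\ell^+\ell^-$ decays can test the $C_9$ anomaly seen in exclusive modes, but the required hadronic mass cut invalidates the local operator product expansion. We show that the cut observables equal reweighted $\bar B\to X_u\ell\bar\nu$ rates, plus an uncut term, plus a remainder that obeys a non-perturbative bound. The bound depends only on the cut efficiency and on uncut quantities, which we evaluate at leading order. In the SU(3) limit, and for an efficiency of 80%, the remainder is at most about 3% of the rate. It shifts the value of $C_9$ extracted from the longitudinal rate by at most about 0.1.

## 1. Introduction

In the Standard Model (SM), $b\to s\ell^+\ell^-$ transitions first occur at one loop, which makes them sensitive to heavy new particles. The CKM 2016 summary [1] singled out two tensions in these decays, in $R_K$ and $P_5'$. The first has since disappeared [2]. The second persists: the latest LHCb analysis of $B^0\to K^{*0}\mu^+\mu^-$ prefers a shift of $-0.93^{+0.18}_{-0.16}$ in ${\rm Re}\,C_9$ [3]. Whether this is new physics or a hadronic effect is still disputed, and the inclusive decay is the natural cross check [1, 4].

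At low $q^2$, inclusive measurements need a cut $m_X\lesssim2$ GeV, which removes 10–30% of the events [5]. The local operator product expansion (OPE) then no longer applies. At leading power the effect of the cut is universal and cancels in the ratio to $\bar B\to X_u\ell\bar\nu$ [5]. Subleading shape functions break this universality. Models of them give corrections of 5–10% to the cut observables [6], and this is still the quoted uncertainty [7]. The closest earlier work is Ref. [7], which finds that the ratio to $\bar B\to X_u\ell\bar\nu$ has only a percent-level cut dependence in the local OPE. That calculation is reliable for cuts above about 2.5 GeV. To our knowledge, no bound is available at the cuts that experiments use.

In the following, we derive such a bound. It holds for any cut and requires no expansion of the cut rate in $\alpha_s$ or $1/m_b$. We also obtain an inequality for the only subleading shape function that affects the result at order $1/m_b$.

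The argument combines three familiar ideas. These are the heavy-quark relation between tensor and vector currents [8, 9], the positivity of inclusive sums [10, 11], and the smallness of $\mu_\pi^2-\mu_G^2$ [12].

## 2. Inclusive $b\to s\ell^+\ell^-$ decays

As in Ref. [6], we absorb the virtual effects of $\mathcal O_{1-6,8}$ into $q^2$-dependent coefficients $C_7$ and $C_9$, and we neglect the lepton and strange-quark masses. The hadronic currents that couple to the vector and axial lepton currents are then
$$V^\mu=C_9J^\mu+\gamma\,T^\mu\qquad\text{and}\qquad C_{10}J^\mu,\tag{2.1}$$
with
$$J^\mu=\bar s\gamma^\mu P_Lb,\qquad T^\mu=-\bar s\,i\sigma^{\mu\nu}q_\nu P_Rb,\qquad \gamma=\frac{2mC_7}{q^2},\qquad m\equiv m_b .$$
We take $C_{10}$ to be real. Section 2.1 splits $T^\mu$ into a multiple of $J^\mu$ and a small remainder. Section 2.2 proves the bound, and Section 2.3 calculates the size of the remainder.

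### 2.1 Helicity amplitudes

We work in the $B$ rest frame, with $\boldsymbol q$ along the negative third axis. We define $n,\bar n=(1,0,0,\pm1)$, $q_\pm=q^0\pm|\boldsymbol q|$ and $s=q^2/m^2$, and assume $s<1$.

Let $J_\lambda$, $T_\lambda$ and $V_\lambda$ be the $\bar B^0\to X$ matrix elements for dilepton helicity $\lambda=\pm,0$. Regarded as functions of the state $X$, they are vectors in a Hilbert space. The scalar product $\langle\cdot,\cdot\rangle$ is the phase-space sum over all $X$ in a given $q^2$ bin. We normalize it so that, for the two-body quark decay,
$$\frac{d\|J_-\|^2}{ds}=2s(1-s)^2,\qquad \frac{d\|J_0\|^2}{ds}=(1-s)^2,\qquad J_+=0 .\tag{2.2}$$
The label $T$ denotes the direct sum of $\lambda=\pm$, and $L$ denotes $\lambda=0$.

An event selection is a function $E(X)$ with $0\le E\le1$, for example $\theta(m_{\rm cut}-m_X)$. The three angular observables [13] are
$$\begin{aligned}H_i[E]&=\langle V_i,EV_i\rangle+C_{10}^2\langle J_i,EJ_i\rangle,\qquad i=T,L,\\ H_A[E]&=-2C_{10}\,{\rm Re}\left(\langle J_-,EV_-\rangle-\langle J_+,EV_+\rangle\right).\end{aligned}\tag{2.3}$$
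The rate is $H_T+H_L$, and the forward-backward asymmetry is proportional to $H_A$.

We now write
$$T_\lambda=\kappa_\lambda J_\lambda+\Delta_\lambda,\qquad \kappa_\mp=q_\pm,\qquad \kappa_0=\frac{q^2(m-q^0)}{mq^0-q^2}.\tag{2.4}$$
This equation defines $\Delta_\lambda$. The bound of Section 2.2 holds for any choice of $\kappa_\lambda$. We use this one because it makes $\Delta_\lambda$ small, as we show next.

Let $s_{\uparrow,\downarrow}$ be the two components of the left-handed strange field. Write the chiral components of the $b$ field as $b_{L,R}=(h\mp l)/\sqrt2$, where $h$ and $l$ are its upper and lower Dirac components. For a polarization vector $\varepsilon$ orthogonal to $q$,
$$\varepsilon\cdot J=s_L^\dagger(\varepsilon\cdot\bar\sigma)\,b_L,\qquad \varepsilon\cdot T=s_L^\dagger(\varepsilon\cdot\bar\sigma)(q\cdot\sigma)\,b_R,\qquad q\cdot\sigma={\rm diag}(q_+,q_-).$$
The transverse amplitudes are therefore the matrix elements of
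$$J_-=\sqrt2\,s_\downarrow^\dagger b_{L\uparrow},\quad T_-=\sqrt2\,q_+s_\downarrow^\dagger b_{R\uparrow},\quad J_+=\sqrt2\,s_\uparrow^\dagger b_{L\downarrow},\quad T_+=\sqrt2\,q_-s_\uparrow^\dagger b_{R\downarrow}.$$
Since $b_R-b_L=\sqrt2\,l$,
$$\Delta_-=2q_+\,s_\downarrow^\dagger l_\uparrow,\qquad \Delta_+=2q_-\,s_\uparrow^\dagger l_\downarrow .\tag{2.5}$$

For the longitudinal amplitudes we introduce
$$A=s_\downarrow^\dagger b_{L\downarrow},\quad A'=s_\uparrow^\dagger b_{L\uparrow},\quad d=\sqrt2\,s_\downarrow^\dagger l_\downarrow,\quad d'=\sqrt2\,s_\uparrow^\dagger l_\uparrow .$$
With $\varepsilon_0=(|\boldsymbol q|,0,0,-q^0)/\sqrt{q^2}$, we have
$$\sqrt{q^2}\,J_0=q_+A-q_-A',\qquad T_0=\sqrt{q^2}\,(A-A'+d-d').$$
The Ward identity $q\cdot J=m\,\bar sP_Rb$ reads
$$(q_+-m)A-(m-q_-)A'=m(d+d').$$
Combining it with the expression for $J_0$ gives
$$A-A'=\frac{\kappa_0J_0}{\sqrt{q^2}}+\eta\,(d+d'),\qquad \eta=\frac{m|\boldsymbol q|}{mq^0-q^2},$$
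and hence
$$\Delta_0=\sqrt{2q^2}\left[(1+\eta)\,s_\downarrow^\dagger l_\downarrow-(1-\eta)\,s_\uparrow^\dagger l_\uparrow\right].\tag{2.6}$$

All three remainders are proportional to the lower component of the $b$ field, and so they vanish for a quark at rest. Loop corrections to the currents modify Eqs. (2.5) and (2.6) at $O(\alpha_s)$. We use these two equations only in tree-level calculations.

### 2.2 Dependence on the cut

We split the vector amplitude as
$$V_\lambda=x_\lambda+w_\lambda,\qquad x_\lambda=c_\lambda J_\lambda,\qquad w_\lambda=\gamma\Delta_\lambda,\qquad c_\lambda=C_9+\gamma\kappa_\lambda .$$
Let $U_i[E]$ be the observables (2.3) with $V_\lambda$ replaced by $x_\lambda$.

The $U_i[E]$ are measurable. The $\bar B^0$ is a singlet under the exchange $u\leftrightarrow s$. In the SU(3) limit, $J_\lambda$ is therefore the amplitude for $\bar B^0\to X_u^+\ell^-\bar\nu$, and a cut on $m_X$ acts identically on the two decays. The semileptonic distribution in the cosine $z$ of the lepton angle is
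$$\tfrac38\left[(1+z)^2\|J_-\|^2+(1-z)^2\|J_+\|^2+2(1-z^2)\|J_0\|^2\right].$$
The three helicities are projected out by the weights
$$P_\mp=\tfrac12(5z^2-1)\pm z,\qquad P_0=2-5z^2.$$
For example, the partial width corresponding to $U_T+U_L$ is obtained by giving each selected semileptonic event the weight
$$\frac{\alpha^2}{8\pi^2}\left|\frac{V_{tb}V_{ts}^*}{V_{ub}}\right|^2\sum_\lambda\left(|c_\lambda|^2+C_{10}^2\right)P_\lambda(z).\tag{2.7}$$

We also need the efficiencies of the cut for the reweighted semileptonic events,
$$F_i=\frac{\langle x_i,Ex_i\rangle}{\|x_i\|^2}\quad(i=T,L),\qquad F_A=\frac{\langle J_T,EJ_T\rangle}{\|J_T\|^2}.$$

**Our main result** is that, for every selection $E$,
$$H_i[E]=U_i[E]+F_i\left(H_i[1]-U_i[1]\right)+R_i,\tag{2.8}$$
where
$$|R_i|\le2\sqrt{F_i(1-F_i)}\;\|x_i\|\,\|w_i\|+\max(F_i,1-F_i)\,\|w_i\|^2,\qquad i=T,L,\tag{2.9}$$
$$|R_A|\le2|C_{10}|\sqrt{F_A(1-F_A)}\;\|J_T\|\,\|w_T\| .\tag{2.10}$$

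To prove this, take $i=T$ or $L$ and drop the label. The axial terms cancel between $H$ and $U$, so that
$$H[E]-U[E]=2\,{\rm Re}\langle x,Ew\rangle+\langle w,Ew\rangle .$$
Subtracting $F$ times the same identity for $E=1$ gives
$$R=2\,{\rm Re}\langle(E-F)x,w\rangle+\langle w,(E-F)w\rangle .\tag{2.11}$$
Because $E^2\le E$,
$$\|(E-F)x\|^2=\langle x,E^2x\rangle-F^2\|x\|^2\le F(1-F)\|x\|^2 .\tag{2.12}$$
The Cauchy–Schwarz inequality now bounds the first term of Eq. (2.11). The second is bounded because $-F\le E-F\le1-F$. This proves Eq. (2.9).

For the asymmetry, let $\tilde J=(J_-,-J_+)$. It has the same norm and the same efficiency as $J_T$, and
$$R_A=-2C_{10}\,{\rm Re}\langle(E-F_A)\tilde J,w_T\rangle .$$
Equation (2.10) follows from Eq. (2.12) with $x$ replaced by $\tilde J$. For a sharp cut, the terms linear in $w$ are saturated when $w\propto(E-F)x$ or $w\propto(E-F_A)\tilde J$. They cannot be reduced without further information.

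The proof uses only the positivity of the sum over hadronic states. It therefore covers shape functions of every order, radiative corrections at every scale, and resonances near the cut. The cut enters the right-hand sides only through the semileptonic quantities $U_i[E]$ and $F_i$. Everything else is uncut and can be calculated in the local OPE. In particular, the perturbative part of $H_i[1]-U_i[1]$ follows at $O(\alpha_s)$ from the differential distributions of Ref. [7].

### 2.3 Size of the remainder

We define $\sigma_{T,L}$ relative to the two-body rates (2.2):
$$\frac{d\|w_T\|^2}{ds}=2s(1-s)^2\left|\frac{2C_7}{s}\right|^2\sigma_T^2,\qquad \frac{d\|w_L\|^2}{ds}=(1-s)^2\,|2C_7|^2\,\sigma_L^2 .\tag{2.13}$$
Since $\Delta_\lambda$ vanishes for the two-body decay, virtual corrections first enter $\sigma^2_{T,L}$ at $O(\alpha_s^2)$. There are two leading contributions.

The first comes from the motion of the $b$ quark. Its equation of motion gives $l=\boldsymbol\sigma\cdot\boldsymbol\pi\,h/(2m)$ at leading order, where $\boldsymbol\pi$ is the covariant momentum. In a $B$ meson,
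$$\frac{\langle l^\dagger l\rangle}{\langle h^\dagger h\rangle}=\frac{\bar\mu^2}{4m^2},\qquad\bar\mu^2\equiv\mu_\pi^2-\mu_G^2,$$
and the two spin components contribute equally. The operator $l^\dagger l$ is already of second order, so its OPE coefficient is evaluated with two-body kinematics. There $q_+=m$, $\kappa_0=q^2/m$, $\eta=1$, and only $s_\downarrow$ contributes. The amplitudes reduce to
$$\begin{aligned}\kappa_-J_-&=m\,s_\downarrow^\dagger h_\uparrow,&\qquad \Delta_-&=2m\,s_\downarrow^\dagger l_\uparrow,\\ \kappa_0J_0&=\sqrt{q^2/2}\;s_\downarrow^\dagger h_\downarrow,&\qquad \Delta_0&=4\sqrt{q^2/2}\;s_\downarrow^\dagger l_\downarrow .\end{aligned}\tag{2.14}$$
The contributions to $\sigma_T^2$ and $\sigma_L^2$ are thus $\bar\mu^2/m^2$ and $4\bar\mu^2/m^2$.

The second comes from the emission of a gluon with momentum $k$ and purely spatial polarization $e$. Emission from the strange quark leaves $l=0$. Emission from the $b$ quark replaces its spinor $u$ at the vertex by
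$$-\,\frac{g\,t^a\,(k\cdot\gamma)(e^*\cdot\gamma)}{2mk^0}\,u ,$$
where $\gamma$ here denotes the Dirac matrices. The lower component of this spinor is $l=g\,t^a\,\boldsymbol\sigma\cdot\boldsymbol e^*h/(2m)$ for every $k$. Summing over the gluon and averaging over the $b$ quark, with $h^\dagger h=2m$, we find
$$\overline{l_\alpha l_\beta^*}=\frac{g^2C_F}{2m}\,\delta_{\alpha\beta}.$$
As a check, integrating over soft gluons with $k^0<\mu$ gives $\bar\mu^2=C_F\alpha_s\mu^2/\pi$. This is the known one-loop perturbative part of $\mu_\pi^2$ [10].

We now set $m=1$ and $p_\pm=1-q_\pm$. For a strange quark of momentum $p_s$, the squared spinor components are $\bar n\cdot p_s$ for $\downarrow$ and $n\cdot p_s$ for $\uparrow$. Averaged over directions in the quark–gluon rest frame, they become $p_-/2$ and $p_+/2$. Equations (2.5) and (2.6) then give
$$\overline{|\Delta_-|^2}=g^2C_F\,q_+^2p_-,\qquad \overline{|\Delta_+|^2}=g^2C_F\,q_-^2p_+,$$
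$$\overline{|\Delta_0|^2}=\frac{g^2C_F\,s}{2}\left[(1+\eta)^2p_-+(1-\eta)^2p_+\right].$$
In the same normalization, the two-body values are $1-s$ for $|\kappa_-J_-|^2$ and $s(1-s)/2$ for $|\kappa_0J_0|^2$. With $y=q_+$, $q_-=s/y$ and $p^2=p_+p_-$, the ratio of three-body to two-body phase space at fixed $q^2$ is
$$\frac{(p_--p_+)\,dp^2}{16\pi^2(1-s)}=\frac{(y^2-s)^2\,dy}{16\pi^2(1-s)\,y^3},\qquad \sqrt s\le y\le1 .$$

Adding the two contributions and restoring $m$, we obtain
$$\sigma_T^2=\frac{\bar\mu^2}{m^2}+\frac{C_F\alpha_s}{4\pi}I_T(s),\qquad \sigma_L^2=\frac{4\bar\mu^2}{m^2}+\frac{C_F\alpha_s}{4\pi}I_L(s),\tag{2.15}$$
up to terms of order $\alpha_s^2$, $\alpha_s\Lambda_{\rm QCD}^2/m^2$ and $\Lambda_{\rm QCD}^3/m^3$. The integrals are
$$I_T=\int_{\sqrt s}^1\frac{dy\,(y^2-s)^2}{(1-s)^2y^3}\left[y(y-s)+\frac{s^2(1-y)}{y^2}\right],$$
$$I_L=\int_{\sqrt s}^1\frac{dy\,(y^2-s)^2}{(1-s)^2y^3}\left[(1+\eta)^2\Big(1-\frac sy\Big)+(1-\eta)^2(1-y)\right],$$
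with $\eta=(y^2-s)/(y^2-2sy+s)$. Neither has a soft or collinear singularity.

Both integrals have elementary upper bounds. For the first, $y^2-s\le y^2(1-s)$ and $s\le y^2$ give
$$I_T\le\int_{\sqrt s}^1dy\,(y^3-2sy^2+sy)=\frac14-\frac s6-\frac34s^2+\frac23s^{5/2}\le\frac14 .\tag{2.16}$$
For the second, $0\le\eta\le1$ and $p_+\le p_-$ imply that the square bracket is at most $4(1-s/y)$. Integrating,
$$I_L\le\frac{4}{(1-s)^2}\left[\frac12-s+\frac83s^{3/2}-\frac52s^2+\frac{s^3}3+s\ln s\right].\tag{2.17}$$

## 3. Subleading shape functions

A tighter limit holds at the accuracy of Ref. [6], that is, at tree level and first order in $1/m$. We use the shape functions $S(\omega)$ and $t(\omega)$ of Ref. [14], with $\omega=q_+-m$. They satisfy $\int S=1$ and $\int\omega S=\int t=0$.

Let $\delta_\omega=\delta(\omega-in\cdot D)$. In two-component notation, the definitions of Ref. [14] read
$$S=\langle h^\dagger\delta_\omega h\rangle,\qquad t=-\langle h^\dagger\delta_\omega\,\sigma_3\,\boldsymbol\sigma_\perp\cdot\boldsymbol\pi_\perp h\rangle .$$
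The static equation of motion gives $in\cdot D\,h=-\pi_3h$, and therefore
$$\omega S+t=-\langle h^\dagger\delta_\omega\,\sigma_3\,\boldsymbol\sigma\cdot\boldsymbol\pi\,h\rangle .\tag{3.1}$$

The amplitudes $\Delta_\lambda$ are already of order $1/m$. Their interference with $J_\lambda$ can thus be calculated from Eq. (2.14) with leading-power factorization, which replaces the cut strange-quark propagator by $\delta_\omega$. The spin projectors are $(1\pm\sigma_3)/2$, and reflection symmetry removes $\langle h^\dagger\delta_\omega\sigma_3h\rangle$ and $\langle h^\dagger\delta_\omega\,\boldsymbol\sigma\cdot\boldsymbol\pi\,h\rangle$. At fixed $q^2$ and $\omega$, the whole difference between $H_i$ and $U_i$ is then the replacement
$$C_7\to C_7(1+r)\ \text{ in }H_{T,A},\qquad C_7\to C_7(1-2r)\ \text{ in }H_L,\qquad r=-\frac{\omega S+t}{mS}.\tag{3.2}$$
All other subleading shape functions are contained in the measured $U_i$.

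Equation (3.2) agrees with Eq. (39) of Ref. [6], whose function $F_1$ equals $-(\omega S+t)$. For $H_L$ the comparison uses $\kappa_0\simeq(q^2/m)(1-2\omega/m)$. The possibility of cancelling subleading shape functions between observables was noted in Refs. [6, 15].

The remaining function can be bounded. Inserting a complete set of soft states shows that, for any real $f$, the integral $\int f\,(\omega S+t)$ is the scalar product of the vectors
$$-f(in\cdot D)\,h|B\rangle\qquad\text{and}\qquad\sigma_3\,\boldsymbol\sigma\cdot\boldsymbol\pi\,h|B\rangle .$$
Their squared norms are $\int f^2S$ and $\bar\mu^2$. The Cauchy–Schwarz inequality, optimized over $f$, gives
$$\int d\omega\,\frac{[\omega S(\omega)+t(\omega)]^2}{S(\omega)}\le\mu_\pi^2-\mu_G^2 .\tag{3.3}$$
This extends the local inequality $\mu_\pi^2\ge\mu_G^2$ [10] to the shape functions. Beyond tree level, the positivity on which it rests depends on the renormalization scheme.

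At fixed $q^2$, a cut on $m_X$ is a cut on $\omega$. Choosing $f=E-F$ with $F=\int ES$, we find that the average of $r$ over the selected events obeys
$$|\bar r|\le\frac{\bar\mu}{m}\sqrt{\frac{1-F}{F}} .\tag{3.4}$$

## 4. Implications for $C_9$

We consider the bin $0.05<s<0.28$, which corresponds to about $1<q^2<6~{\rm GeV}^2$. We use the representative values
$$m=4.6~{\rm GeV},\quad \alpha_s=0.25,\quad C_7=-0.35,\quad C_9=4.3,\quad C_{10}=-4.2 .$$
Fits to semileptonic moments in the kinetic scheme give $\bar\mu^2\approx0.17~{\rm GeV}^2$ [16]. This value already includes about $0.1~{\rm GeV}^2$ from soft gluons, which Eq. (2.15) counts a second time. We do not subtract it, so the resulting limits are conservative.

The integrals of $(1-s)^2s^k$ over the bin are $1.3007$, $0.1614$ and $0.02493$ for $k=-1,0,1$. At leading order, they give
$$H_T=1.13,\quad H_L=4.94,\quad \|x_T\|=0.504,\quad\|x_L\|=1.446,\quad\|J_T\|=0.223 .$$
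The right-hand side of Eq. (2.17), averaged with the weight $(1-s)^2$, is $0.94$. Together with Eq. (2.16), this gives
$$\sigma_T^2\le0.0147,\qquad \overline{\sigma_L^2}\le0.057,\qquad \|w_T\|\le0.137,\qquad \|w_L\|\le0.067 .$$

Table 1 shows the resulting limits for a common efficiency $F$. We convert them to shifts of $C_9$ with $\partial\ln H_L/\partial C_9=0.235$, $\partial\ln(H_T+H_L)/\partial C_9=0.188$ and $\partial H_A[E]/\partial C_9=-2C_{10}F\|J_T\|^2$. If higher orders were to double both $\sigma_T^2$ and $\sigma_L^2$, the limits would grow by a factor of about 1.5.

| $F$ | $H_L$ | $H_T$ | Total rate | $\delta C_9$ from $H_L$ | $\delta C_9$ from rate | $\delta C_9$ from $H_A$ |
|---|---|---|---|---|---|---|
| 0.7 | 2.7% | 9.6% | 4.0% | 0.11 | 0.21 | 0.40 |
| 0.8 | 2.1% | 7.7% | 3.1% | 0.09 | 0.17 | 0.31 |
| 0.9 | 1.4% | 5.7% | 2.2% | 0.06 | 0.12 | 0.20 |

**Table 1:** Upper limits from Eqs. (2.9) and (2.10) on the remainder, relative to the cut observable, and on the corresponding shift of $C_9$.

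At the accuracy of Section 3 the limits are smaller. For $F=0.8$, Eq. (3.4) gives $|\bar r|\le4.5\%$, and the shift of $C_9$ from $H_L$ is at most $4|C_7\bar r|=0.06$. In the total rate the $C_7C_9$ terms of Eq. (3.2) cancel between the two helicities. What remains is $16C_7^2\int ds\,\bar r\,(1-s)^3/s$, which is at most 1.6% of the rate.

Equations (2.9) and (2.10) are exact for the currents (2.1), while the entries of Table 1 rely on the leading-order OPE for uncut quantities. Three other sources of uncertainty are not bounded here:

- **SU(3) breaking** affects the identification of $U_i[E]$ with semileptonic data.
- **Non-factorizable effects** of the four-quark and chromomagnetic operators, including resolved photons [17], and QED corrections lie outside Eq. (2.1), as they do in Ref. [6]. The hadronic terms could be included in $w_\lambda$ without changing the proof, but we have not calculated their norm.
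- **The CKM ratio** in Eq. (2.7) is needed for absolute rates. It cancels in $H_A/H_T$ and $H_T/H_L$.

## 5. Summary

The effect of the hadronic mass cut in $\bar B\to X_s\ell^+\ell^-$ can be taken from helicity-weighted $\bar B\to X_u\ell\bar\nu$ data, with an error that is bounded without any model of the shape functions. The error is small because the tensor and vector currents differ, helicity by helicity, only through the lower component of the $b$-quark field. For efficiencies of 70–90%, the limit is 2–4% of the rate, and it applies at the experimental cuts, below the range of the local OPE. In the longitudinal rate, the remainder can shift $C_9$ by at most about 0.1, roughly a tenth of the shift preferred by $B\to K^*\mu^+\mu^-$ data. Within the approximations listed above, the cut can neither hide nor imitate the anomaly in an inclusive measurement at Belle II.
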